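\documentclass[aps,prd,preprint,floatfix,nobibnotes]{revtex4}
\usepackage{amsmath,amssymb,bm,slashed}
\newcommand{\LQ}{\Lambda_{\rm QCD}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ns}{\slashed{n}}
\newcommand{\nbs}{\slashed{\bar n}}
\newcommand{\es}{\slashed{\epsilon}}
\newcommand{\dsl}{\slashed{d}}

\begin{document}

\title{Two-photon decay of heavy hadronic molecules in the heavy-quark expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We derive gauge-invariant formulas for the two-photon decay of a molecule of arbitrary spin and parity made of a heavy vector meson and its antiparticle. The amplitudes in which one or both photons couple to the light quarks are obtained in closed form at leading order in $\alpha_s$ and $\LQ/m_Q$. For an isovector molecule they are the whole amplitude, and an $S$-wave isoscalar molecule requires one more local matrix element. At this order the helicity-0 amplitude of the $S$-wave tensor molecule vanishes. For equal wave functions at the origin, the ratio of the scalar and tensor isovector widths is $15$ for charm and $15/4$ for bottom. If $X(3915)$ is a scalar $D^{*0}\bar D^{*0}$ molecule, its two-photon width is estimated to be tens of eV.
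\end{abstract}

\maketitle

\section{Introduction}

Several charmonium-like states are candidates for molecules of two heavy mesons, and those of positive $C$ parity can be formed in photon-photon collisions. The best known example is $X(3915)$ \cite{Belle,BaBar}. Chen, L\"u, Shi, Guo and Wang \cite{Chen} wrote the four-quark wave function of a vector-vector molecule as a product of three two-body wave functions. They expressed the two-photon amplitude for arbitrary spin and parity as an eight-dimensional integral and quoted $\Gamma(X(3915)\to\gamma\gamma)=36$~keV.

In that calculation the heavy pair $Q\bar Q$ annihilates into one real photon and the light pair $q\bar q$ into the other. The heavy pair then has zero invariant mass, so the model wave functions are used far from the mass shell. Only the charge structure $e_Qe_q$ is included, and the Ward identities are not established.

Other works couple the photons to meson loops \cite{Branz,BMO,BHN}. Baru, Hanhart and Nefediev \cite{BHN} found that the helicity-2 amplitude of a tensor molecule needs an unknown contact term, so that the ratio of its two helicity amplitudes has to be taken from data. The role of such terms in radiative decays is reviewed in Ref.~\cite{GHN}. At the quark level, two-photon widths are known for tetraquarks with four equally heavy constituents \cite{Sang,CSS}. The production of free meson pairs has been computed in collinear factorization \cite{BL}, with an Isgur-Wise function \cite{ChoiSong}, and with constituent quarks of fixed momentum fraction \cite{Baek,Berezhnoy}.

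In this paper we calculate the annihilation of a heavy-light molecule by expanding the QCD diagrams in $\LQ/m$, where $m$ is the heavy-quark mass. We borrow a mechanism from $B\to\gamma\ell\nu$ \cite{KPY}: a soft quark that emits an energetic photon has a propagator of order $1/\LQ$ instead of $1/m$. As a result, the structures $e_Q^2$, $e_Qe_q$ and $e_q^2$ all contribute to an $S$-wave decay at the same power of $1/m$. The first is the usual quarkonium term. We obtain the other two in closed form for every spin and parity, Eqs.~(\ref{amp})--(\ref{width}). They give the helicity rule (\ref{hel}), which fixes the ratio left open in Ref.~\cite{BHN} in the heavy-quark limit, and the width ratio (\ref{ratio}). To our knowledge these results are new.

Each charge structure is matched at its lowest order in $\alpha_s$; we do not prove factorization to all orders. The widths assume the same product form of the four-quark wave function as Ref.~\cite{Chen}. The helicity rule does not need this assumption.

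The wave function is specified in Sec.~\ref{sec:wf}, and the annihilation amplitude is derived in Sec.~\ref{sec:me}. Section~\ref{sec:jp} projects it on arbitrary spin and parity. The $S$-wave states, including $X(3915)$, are treated in Sec.~\ref{sec:X} and evaluated in Sec.~\ref{sec:nr}. Section~\ref{sec:concl} concludes. The appendices contain the Dirac algebra and two comparisons with published calculations.

\section{WAVE FUNCTION OF THE MOLECULAR STATE}\label{sec:wf}

Let $H_q=Q\bar q$ and $\bar H_q=q\bar Q$ be mesons of mass $M$. In the rest frame of the molecule their velocities are $v=v_0(1,\bm\beta)$ and $v'=v_0(1,-\bm\beta)$, and their relative momentum $\bm p\simeq M\bm\beta$ is of order $\LQ$. A state with orbital angular momentum $L$, total meson spin $S$ and spin $j$ is
\begin{equation}\label{state}
|X\rangle=\sum_qw_q\sum_{m_L,\mu}\langle Lm_L;S\mu|jj_z\rangle
\int\frac{d^3p}{(2\pi)^3}\,\tilde\Psi_{Lm_L}(\bm p)\,|H_q(\bm p)\bar H_q(-\bm p);S\mu\rangle .
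\end{equation}
Here $\tilde\Psi_{Lm_L}$ is the Fourier transform of $\Psi=R\,Y_{Lm_L}$, and the hadron states are normalized nonrelativistically. The flavor weights are $w_u=w_d=1/\sqrt2$ for isospin $I=0$ and $w_u=-w_d=1/\sqrt2$ for $I=1$. The parity is $(-1)^L$, and a two-photon decay requires even $L+S$. The quark charges, in units of $e$, enter through
\begin{equation}
\cE_0=e_Q^2\sum_qw_q,\qquad \cE_1=e_Q\sum_qw_qe_q,\qquad \cE_2=\sum_qw_qe_q^2 .
\end{equation}

The product assumption means that the matrix element of a four-quark operator between $|H\bar H\rangle$ and the vacuum is a product of two meson matrix elements. It neglects the distortion of the mesons when they overlap. The only meson matrix element we need is that of Grozin and Neubert \cite{GN}. For light-like $n$ and any Dirac matrix $\Gamma$, it reads, up to a phase,
\begin{equation}\label{lcda}
\langle0|\bar q(sn)[sn,0]\,\ns\Gamma\,Q_v(0)|H(v)\rangle
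=\frac F2\int_0^\infty d\omega\,\phi(\omega)\,e^{-i\omega s\,n\cdot v}\;\bar W(v)\ns\Gamma U(v).
\end{equation}
In this formula $[sn,0]$ is a gauge link, $F=f_H\sqrt M$ with $f_H$ the decay constant, and $\phi$ is the leading-twist distribution amplitude. The quark and antiquark spinors $U$ and $W$ are built from Pauli spinors $\xi$ and $\eta$ as in Appendix~\ref{app:dirac}. The meson spin is imposed by $\xi\eta^\dagger\to\bm\sigma\cdot\bm s/\sqrt2$ for a vector meson of polarization $\bm s$, and by $\xi\eta^\dagger\to1/\sqrt2$ for a pseudoscalar meson.

Thus the light antiquark and quark, with momenta $l$ and $l'$, have $n\cdot l=\omega\,n\cdot v$ and $n\cdot l'=\omega'\,n\cdot v'$ with weight $\phi(\omega)\phi(\omega')$. With $\zeta=(\omega'-\omega)/(\omega'+\omega)$ we define
\begin{equation}\label{moments}
\frac1\lambda=\int\frac{d\omega}{\omega}\phi(\omega),\qquad
r(u)=\lambda^2\int\frac{d\omega\,d\omega'}{\omega\omega'}\phi(\omega)\phi(\omega')\,
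\frac{u(1-\zeta^2)}{1-u^2\zeta^2},\qquad \rho=r'(0).
\end{equation}
These integrals have no end-point divergence for $|u|<1$, because $\phi(\omega)\propto\omega$ at small $\omega$ and $|\zeta|\le1$. For the model $\phi=\omega e^{-\omega/\lambda}/\lambda^2$ \cite{GN} the weight is uniform in $\zeta$, and $\rho=2/3$.

\section{GENERAL MATRIX ELEMENT FOR TWO-PHOTON ANNIHILATION}\label{sec:me}

The photons have helicities $h_1,h_2=\pm1$ and momenta $k_1=En$, $k_2=E\bar n$, where $n=(1,\hat{\bm z})$, $\bar n=(1,-\hat{\bm z})$ and $E=mv_0$ at leading power. With $\bm c_\pm=(\hat{\bm x}\pm i\hat{\bm y})/\sqrt2$, their complex-conjugated polarization vectors are $\bm\epsilon_1=\bm c_{-h_1}$ and $\bm\epsilon_2=\bm c_{h_2}$. By parity it suffices to consider $(h_1h_2)=(++)$ and $(+-)$. We write $u=\beta_3$, and $a_-=\bm a\cdot\bm c_-$ for any vector $\bm a$.

A bilinear $\bar W\Gamma U=\eta^\dagger\langle\Gamma\rangle\xi$ defines a $2\times2$ matrix $\langle\Gamma\rangle$. For the heavy and light quark lines, Appendix~\ref{app:dirac} gives
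\begin{equation}\label{bil}
\begin{gathered}
\langle\gamma^0\rangle=0,\quad \langle\gamma^0\gamma_5\rangle=1,\quad
\langle\bm\gamma\rangle=\bm V,\quad
\langle\bm\gamma\gamma_5\rangle_Q=-\langle\bm\gamma\gamma_5\rangle_q=\bm A,\\
\bm V=v_0\bm\sigma-\frac{v_0^2}{v_0+1}\,\bm\beta\,(\bm\sigma\cdot\bm\beta),\qquad
\bm A=iv_0\,\bm\beta\times\bm\sigma .
\end{gathered}
\end{equation}
In a tensor product, the first factor will refer to the heavy line.

A heavy pair near its mass shell cannot annihilate into one real photon. The lowest-order amplitude for $Q\bar Qq\bar q\to\gamma\gamma$ therefore contains one gluon between the two lines. There are twenty diagrams: eight proportional to $e_Qe_q$, six to $e_q^2$ and six to $e_Q^2$. Each group satisfies the Ward identities. Up to a common phase and the color structure $T^a\otimes T^a$, a diagram is $e^2g_s^2$ times the charges, times the contraction of the two lines, divided by the gluon virtuality. The lines are built from $S(p)=(\slashed p+m_i)/(p^2-m_i^2)$.

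We first need the heavy line with two transverse vector bosons,
\begin{equation}
B=\big\langle\es_2S(mv-k_1)\es_1+\es_1S(mv-k_2)\es_2\big\rangle_Q .
\end{equation}
Put $w=i(\bm\epsilon_1\times\bm\epsilon_2)_3$. The Dirac equation and Eq.~(\ref{id1}) give
\begin{equation}
\begin{split}
-2mv_0B={}&\frac{2(\bm\beta\cdot\bm\epsilon_1)(\bm V\cdot\bm\epsilon_2)+\bm\epsilon_1\cdot\bm\epsilon_2\,V_3-w(1-A_3)}{1-u}\\
&+\frac{2(\bm\beta\cdot\bm\epsilon_2)(\bm V\cdot\bm\epsilon_1)-\bm\epsilon_1\cdot\bm\epsilon_2\,V_3-w(1+A_3)}{1+u}.
\end{split}
\end{equation}
We use $(\bm\beta\times\bm V)\cdot(\bm\epsilon_1\times\bm\epsilon_2)=-wA_3$ and $\bm\beta\cdot\bm V=\bm\sigma\cdot\bm\beta$. Since $w=-1$ for $(++)$ and $w=0$ for $(+-)$, we recover the QED amplitudes
\begin{equation}\label{B}
B_{++}=-\frac{1+\bm\sigma\cdot\bm\beta}{mv_0(1-u^2)},\qquad
B_{+-}=-\frac{2\beta_-V_-}{mv_0(1-u^2)} .
\end{equation}

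Consider now the $e_Qe_q$ diagrams in which photon 1 leaves the light line. Let $x=n\cdot l$ and $y=n\cdot l'$. The gluon has momentum $k_1-l-l'$ and virtuality $-2E(x+y)$. At leading power $S(k_1-l)=-\ns/(2x)$ and $S(l'-k_1)=\ns/(2y)$, so the light line is
\begin{equation}\label{J}
J^\mu=\Big\langle-\frac{\es_1\ns\gamma^\mu}{2x}+\frac{\gamma^\mu\ns\es_1}{2y}\Big\rangle_q .
\end{equation}
It obeys $n\cdot J=0$. Its component along $n^\mu$ is parallel to the gluon momentum up to $O(\LQ/m)$ and drops out against the conserved heavy line. Only the transverse part remains, and Eq.~(\ref{id2}) gives
\begin{equation}
\begin{split}
\bm J_\perp&=\bm\epsilon_1\Big\langle\frac{\ns(1+h_1\gamma_5)}{2x}-\frac{\ns(1-h_1\gamma_5)}{2y}\Big\rangle_q\\
&=\bm\epsilon_1\,\frac{x+y}{2xy}\Big[h_1(1+A_3)-\frac{y-x}{y+x}V_3\Big].
\end{split}
\end{equation}
The gluon thus has the polarization of photon 1, and the heavy line equals $B$. The factor $x+y$ cancels the gluon denominator.

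We have $xy=\omega\omega'v_0^2(1-u^2)$ and $(y-x)/(y+x)=(\zeta+u)/(1+u\zeta)$. The part of this ratio that is even in $\zeta$ is the kernel of $r(u)$ in Eq.~(\ref{moments}), and the odd part integrates to zero. If photon 2 leaves the light line, $n$ is replaced by $\bar n$ and the integrated bracket is $h_2(1-A_3)-rV_3$. The eight diagrams, integrated with $\phi(\omega)\phi(\omega')$, therefore give
\begin{equation}\label{MQq}
\mathcal M_{Qq}=-\frac{e^2g_s^2e_Qe_q}{4m\lambda^2v_0^3(1-u^2)}\;
B\otimes\big[h_1+h_2+(h_1-h_2)A_3-2r(u)V_3\big].
\end{equation}

In the $e_q^2$ diagrams the gluon has virtuality $4E^2$, and the heavy line is the vector $d=(0,\bm V)$. If the gluon vertex lies between the photon vertices, both light propagators are of order $1/\LQ$. The other four diagrams have one propagator of order $1/m$ and are power suppressed. Using $n\cdot v=\bar n\cdot v'=v_0(1-u)$ and $\bar n\cdot v=n\cdot v'=v_0(1+u)$, we find
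\begin{equation}\label{Mqq}
\mathcal M_{qq}=-\frac{e^2g_s^2e_q^2}{16m^2\lambda^2v_0^4}
\Big\langle\frac{\es_1\ns\dsl\nbs\es_2}{(1-u)^2}+\frac{\es_2\nbs\dsl\ns\es_1}{(1+u)^2}\Big\rangle_q .
\end{equation}
By Eq.~(\ref{id3}) this vanishes for $(++)$. For $(+-)$ the two numerators are $4d_-(-V_-+A_-)$ and $4d_-(-V_--A_-)$.

In Eqs.~(\ref{J}) and (\ref{Mqq}) a photon vertex on the light line stands next to the slashed momentum of that photon. The replacement $\epsilon_i\to k_i$ therefore gives zero, as it does in $B$, and the leading-power amplitude is gauge invariant by itself. Each light spinor is projected by $\ns$ or $\nbs$, and the kernel depends only on the corresponding light-cone component of its momentum. This is why Eq.~(\ref{lcda}) is sufficient. Soft gluons attached to the energetic propagators supply its gauge link in the usual way \cite{KPY,BPS}.

The two meson matrix elements and the color trace contribute $(F/2N_c)^2\,{\rm Tr}(T^aT^a)=F^2/9$. The light-quark part of the amplitude for $H_q\bar H_q\to\gamma\gamma$ is then
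\begin{equation}\label{master}
T_{h_1h_2}=\frac{\kappa\,[\cO_{h_1h_2}]}{v_0^4(1-u^2)^2},\qquad
\kappa=\frac{8\pi^2\alpha\alpha_sF^2}{9m^2\lambda^2},
\end{equation}
where
\begin{equation}\label{O}
\begin{split}
\cO_{++}&=e_Qe_q\,(1+\bm\sigma\cdot\bm\beta)\otimes(1-rV_3),\\
\cO_{+-}&=V_-\otimes\Big\{2e_Qe_q\,\beta_-(A_3-rV_3)+e_q^2\big((1+u^2)V_--2uA_-\big)\Big\}.
\end{split}
\end{equation}
The bracket $[\cO]$ denotes the meson spin projection. For $\cO=(a_0+\bm a\cdot\bm\sigma)\otimes(b_0+\bm b\cdot\bm\sigma)$ and vector mesons with polarization indices $i,k$, it is
\begin{equation}
\begin{split}
&\tfrac12{\rm Tr}\big\{(a_0+\bm a\cdot\bm\sigma)\sigma^i(b_0+\bm b\cdot\bm\sigma)\sigma^k\big\}\\
&\qquad=\delta^{ik}(a_0b_0-\bm a\cdot\bm b)+i\varepsilon^{ikl}(a^lb_0-a_0b^l)+a^ib^k+a^kb^i .
\end{split}
\end{equation}
Dropping one overall phase for each total spin $S$, we get
\begin{equation}\label{proj}
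[\cO]_{00}=\frac{3a_0b_0-\bm a\cdot\bm b}{\sqrt3},\qquad
[\cO]_{1\mu}=\sqrt2\,\bm s_\mu\cdot(\bm ab_0-a_0\bm b),\qquad
[\cO]_{2\mu}=2t_\mu^{ik}a^ib^k .
\end{equation}
Here $\bm s_{\pm1}=\mp\bm c_\pm$, $\bm s_0=\hat{\bm z}$ and $t^{ik}_\mu=\sum\langle1\mu_1;1\mu_2|2\mu\rangle s^i_{\mu_1}s^k_{\mu_2}$. For two pseudoscalar mesons, $[\cO]=a_0b_0+\bm a\cdot\bm b$.

In the remaining $e_Q^2$ diagrams the gluon is soft and belongs to the hadronic matrix element. The hard amplitude is $B$, exactly as for quarkonium \cite{BBL}. We label the decay amplitudes by $h=h_1-h_2$ and expand Eq.~(\ref{B}) to first order in $\bm\beta$:
\begin{equation}\label{direct}
\cA_0^{QQ}=-\frac{e^2e_Q^2}{m}\langle0|\chi^\dagger\Big(1+\frac{\bm\sigma\cdot\bm\pi}m\Big)\psi|X\rangle,\qquad
\cA_2^{QQ}=-\frac{2e^2e_Q^2}{m^2}\langle0|\chi^\dagger\sigma_-\pi_-\psi|X\rangle .
\end{equation}
The Pauli fields $\psi$ and $\chi^\dagger$ annihilate $Q$ and $\bar Q$, and $\bm\pi=-\frac i2\overleftrightarrow{\bm D}$ is their covariant relative momentum. These operators cover $j^P=0^-,0^+,2^+$. Other channels require quarkonium operators of higher dimension, whose matrix elements we do not calculate. All these operators are isoscalar, so the $e_Q^2$ term vanishes for $I=1$.

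\section{DECAY WIDTHS FOR ARBITRARY SPIN AND PARITY}\label{sec:jp}

We now integrate Eq.~(\ref{master}) with the wave function (\ref{state}) at $j_z=h$, so that $m_L=h-\mu$. Expand $T$ in powers of $\bm\beta$. Terms of degree below $L$ have no $L$ wave, and terms of higher degree are relativistic corrections. By rotational invariance about $\hat{\bm z}$, the term of degree $L$ is a multiple of the harmonic polynomial $|\bm\beta|^LY^*_{Lm_L}$ plus a polynomial divisible by $\bm\beta^2$. The latter has no $L$ wave either.

The multiple can therefore be read off at the complex null vector
\begin{equation}
\bm\beta=u\bm\nu,\qquad \bm\nu=\hat{\bm z}-i\hat{\bm y},\qquad\bm\nu^2=0 .
\end{equation}
The required properties of the solid harmonics are
\begin{equation}\label{harm}
\begin{split}
|\bm\beta|^LY^*_{Lm_L}\Big|_{\bm\beta=u\bm\nu}&=\sqrt{\frac{2L+1}{4\pi}}\,\frac{(2L-1)!!\;u^L}{\sqrt{(L+m_L)!\,(L-m_L)!}},\\
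\int\frac{d^3p}{(2\pi)^3}\tilde\Psi_{Lm_L}(\bm p)\,|\bm p|^LY^*_{Lm_L}&=(-i)^L\frac{(2L+1)!!}{4\pi\,L!}R^{(L)}(0),
\end{split}
\end{equation}
where $R^{(L)}$ is the $L$th derivative of the radial function.

At the null vector $v_0=1$ and $\beta_-=-u/\sqrt2$. With $\bm g=\hat{\bm z}-u^2\bm\nu/2$, Eq.~(\ref{bil}) gives
\begin{equation}
V_3=\bm\sigma\cdot\bm g,\quad
V_-=\frac{\bm\sigma\cdot(\hat{\bm x}+\bm\nu-\bm g)}{\sqrt2},\quad
A_3=-u\,\bm\sigma\cdot\hat{\bm x},\quad
A_-=\frac{u\,\bm\sigma\cdot(\hat{\bm x}+\bm\nu)}{\sqrt2}.
\end{equation}
After the flavor sum, the quantities to be inserted in Eq.~(\ref{proj}) are
\begin{equation}\label{ab}
\begin{split}
h=0:\quad&a_0=1,\quad\bm a=u\bm\nu,\quad b_0=\cE_1,\quad\bm b=-\cE_1r\bm g;\\
h=2:\quad&a_0=b_0=0,\quad\bm a=(\hat{\bm x}+\bm\nu-\bm g)/\sqrt2,\\
&\bm b=\sqrt2\,\cE_1u\,(u\hat{\bm x}+r\bm g)+\frac{\cE_2}{\sqrt2}\big((1-u^2)(\hat{\bm x}+\bm\nu)-(1+u^2)\bm g\big).
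\end{split}
\end{equation}
We denote the results by $[\cO_h]_{S\mu}$. Equation~(\ref{harm}) then gives the general decay amplitude
\begin{equation}\label{amp}
\cA_h=\cA_h^{QQ}+(-i)^L\kappa\sqrt{\frac{2L+1}{4\pi}}\,\frac{R^{(L)}(0)}{M^L}\,C_h,
\end{equation}
with
\begin{equation}\label{C}
C_h=\sum_{\mu}\langle L,h-\mu;S\mu|jh\rangle\,
\frac{\sqrt{(L+h-\mu)!\,(L-h+\mu)!}}{(L!)^2}\;
\frac{d^L}{du^L}\frac{[\cO_h]_{S\mu}}{(1-u^2)^2}\bigg|_{u=0}.
\end{equation}
The sum runs over $|\mu|\le S$ and $|h-\mu|\le L$, so it has at most five terms.

The phase space of two identical photons is $1/(16\pi)$, and each $|\cA_h|$ occurs for two helicity configurations. Hence
\begin{equation}\label{width}
\Gamma=\frac{|\cA_0|^2+|\cA_2|^2}{8\pi(2j+1)},\qquad
\Gamma_{I=1}=\frac{2\pi^2\alpha^2\alpha_s^2F^4}{81\,m^4\lambda^4}\,\frac{2L+1}{2j+1}\,
\frac{|R^{(L)}(0)|^2}{M^{2L}}\,(C_0^2+C_2^2).
\end{equation}
Table~\ref{tab:C} lists the coefficients for the lowest wave of each $j^{PC}$ with $L\le2$.

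The Landau-Yang rules provide a check. For $S=1$, which comprises all states of negative parity, $C_2=0$ because $a_0=b_0=0$. The vectors $\bm\nu$ and $\bm g$ each have equal products with $\bm s_{+1}$ and $\bm s_{-1}$, so $[\cO_0]_{S\mu}$ is even in $\mu$. Since $L+S$ is even, the symmetry of the Clebsch-Gordan coefficients gives $C_0=0$ for every odd $j$.

\begin{table}[htb]
\caption{\label{tab:C}The coefficients of Eq.~(\ref{C}), each up to a sign.}
\begin{ruledtabular}
\begin{tabular}{cccc}
$j^{PC}$&${}^{2S+1}L_j$&$C_0$&$C_2$\\ \hline
$0^{++}$&${}^1S_0$&$\sqrt3\,\cE_1$&$0$\\
$2^{++}$&${}^5S_2$&$0$&$2\cE_2$\\
$0^{-+}$&${}^3P_0$&$\sqrt{2/3}\,(3+\rho)\cE_1$&$0$\\
$1^{-+}$&${}^3P_1$&$0$&$0$\\
$2^{-+}$&${}^3P_2$&$2\rho\,\cE_1/\sqrt3$&$0$\\
$3^{++}$&${}^5D_3$&$0$&$\sqrt2\,(\cE_2+2\cE_1)$\\
$4^{++}$&${}^5D_4$&$0$&$\sqrt{6/7}\,(3\cE_2-2\rho\,\cE_1)$
\end{tabular}
\end{ruledtabular}
\end{table}

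\section{$\bm S$-WAVE MOLECULES AND THE DECAY $\bm{X(3915)\to\gamma\gamma}$}\label{sec:X}

For an $S$ wave, parity removes the operator $\chi^\dagger\psi$ from Eq.~(\ref{direct}). The remaining terms are of order $\LQ^{5/2}/m^2$, the same power as $\kappa\Psi(0)$. By heavy-quark spin symmetry, the matrix $\sigma^i$ in $\chi^\dagger\sigma^i\pi^k\psi$ acts on the heavy spin, and the index $k$ must be carried by the angular momentum of the light degrees of freedom. One dimensionless constant $\delta$ therefore describes all states with a common spatial wave function:
\begin{equation}\label{delta}
-\frac{e^2e_Q^2}{m^2}\langle0|\chi^\dagger\sigma^i\pi^k\psi|X\rangle=\delta\,\cE_0\,\kappa\Psi(0)\,[\sigma^i\otimes\sigma^k].
\end{equation}
This constant is nonperturbative. One-gluon exchange between constituent quarks gives $\delta=1/2$, as shown in Appendix~\ref{app:check}.

With Eqs.~(\ref{proj}) and (\ref{amp}), the full amplitudes for pseudoscalar ($P$) and vector ($V$) constituents are
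\begin{equation}\label{Swave}
\begin{aligned}
P\bar P,\ 0^{++}:&\quad\cA_0=\kappa\Psi(0)\,(\cE_1+3\delta\cE_0),\\
V\bar V,\ 0^{++}:&\quad\cA_0=\sqrt3\,\kappa\Psi(0)\,(\cE_1-\delta\cE_0),\\
V\bar V,\ 2^{++}:&\quad\cA_2=2\kappa\Psi(0)\,(\cE_2+2\delta\cE_0),\qquad\cA_0=0 .
\end{aligned}
\end{equation}
The distribution amplitude enters only through $\lambda$. The structure $e_Qe_q$, the only one kept in Ref.~\cite{Chen}, is absent for the tensor state.

The vanishing of the tensor helicity-0 amplitude does not depend on the product assumption. Let $X$ be any $2^{++}$ state whose heavy pair has spin 1 in the heavy-quark limit, such as the spin partner of $X(3872)$. The operators in $\cA_0^{QQ}$ are rotational scalars and cannot annihilate $X$. At order $1/m^2$ the $e_Qe_q$ kernel contains $B_{++}$ at $\bm\beta=0$, which annihilates only a heavy pair of spin 0. The $e_q^2$ kernel vanishes for $h_1=h_2$ by the matrix identity (\ref{id3}). Thus, unless $\cA_2$ is accidentally small,
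\begin{equation}\label{hel}
\frac{\Gamma_{h=0}(2^{++})}{\Gamma_{h=2}(2^{++})}=O\Big(\alpha_s^2,\frac{\LQ^2}{m^2}\Big).
\end{equation}
This holds for either isospin and with any admixture of ${}^3P_2$ quarkonium. Reference~\cite{BHN} found helicity-2 dominance at vanishing binding energy and inferred it from data otherwise; Eq.~(\ref{hel}) needs neither input. The large helicity-0 amplitude required for a tensor assignment of $X(3915)$ \cite{Zhou} would have to come from higher-order corrections or from a component with heavy spin 0.

For $I=1$ we have $\cE_0=0$, $\cE_1=e_Q/\sqrt2$ and $\cE_2=1/(3\sqrt2)$. Such molecules have been predicted in the bottom and charm sectors \cite{Voloshin,Zhang}. For equal $|\Psi(0)|$, Eq.~(\ref{Swave}) gives
\begin{equation}\label{ratio}
\Gamma(P\bar P,0^{++}):\Gamma(V\bar V,0^{++}):\Gamma(V\bar V,2^{++})=\frac{45}4e_Q^2:\frac{135}4e_Q^2:1 .
\end{equation}
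This is $5:15:1$ for charm and $\frac54:\frac{15}4:1$ for bottom. The parameters $F$, $\lambda$, $m$ and $\alpha_s$ cancel at this order.

Finally, take $X(3915)$ to be a scalar $D^{*0}\bar D^{*0}$ molecule, as in Ref.~\cite{Chen}. Then $w_u=1$ and $\cE_0=\cE_1=4/9$, so that
\begin{equation}\label{X}
\Gamma(X(3915)\to\gamma\gamma)=\frac{16}{27}|1-\delta|^2\,\Gamma_*,\qquad
\Gamma_*=\frac{\kappa^2|\Psi(0)|^2}{8\pi}.
\end{equation}

\section{Numerical result}\label{sec:nr}

We take $m=1.55$~GeV and $M=2.007$~GeV as in Ref.~\cite{Chen}, and set $\lambda$ equal to the light constituent mass $0.33$~GeV used there. The decay constant $f_{D^*}\simeq0.224$~GeV \cite{Lubicz} gives $F^2=0.10$~GeV$^3$. We use $\alpha_s=0.35$, appropriate to the gluon virtuality $4m\lambda\simeq2$~GeV$^2$. Substitution gives $\kappa=8.6\times10^{-3}$~GeV$^{-1}$ and
\begin{equation}\label{num}
\Gamma(X(3915)\to\gamma\gamma)=0.17~{\rm keV}\times|1-\delta|^2\,\frac{|\Psi(0)|^2}{0.1~{\rm GeV}^3}.
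\end{equation}
Other assignments are collected in Table~\ref{tab:num}.

\begin{table}[htb]
\caption{\label{tab:num}Two-photon widths of $S$-wave $D^*\bar D^*$ molecules. The values in eV are for $\delta=1/2$ and $|\Psi(0)|^2=0.1$~GeV$^3$, where $\Gamma_*=0.29$~keV.}
\begin{ruledtabular}
\begin{tabular}{ccccc}
Flavor&$\Gamma(0^{++})/\Gamma_*$&eV&$\Gamma(2^{++})/\Gamma_*$&eV\\ \hline
$D^{*0}\bar D^{*0}$&$\frac{16}{27}|1-\delta|^2$&43&$\frac{64}{405}|1+2\delta|^2$&180\\
$I=0$&$\frac2{27}|1-4\delta|^2$&22&$\frac2{405}|5+16\delta|^2$&240\\
$I=1$&$\frac23$&190&$\frac2{45}$&13
\end{tabular}
\end{ruledtabular}
\end{table}

A width proportional to $|\Psi(0)|^2$ requires the annihilation range to be shorter than the range of the binding force \cite{GHN}. Here the heavy quarks annihilate within a distance $1/m$, so this holds in the heavy-quark limit. The value of $\Psi(0)$ is still model dependent. For the Hulth\'en function $\Psi(\bm x)\propto(e^{-\gamma_1|\bm x|}-e^{-\gamma_2|\bm x|})/|\bm x|$ one has $|\Psi(0)|^2=\gamma_1\gamma_2(\gamma_1+\gamma_2)/(2\pi)$. A binding energy of $95$~MeV gives $\gamma_1=0.44$~GeV, and $\gamma_2=0.5$--$1$~GeV gives $|\Psi(0)|^2=0.03$--$0.10$~GeV$^3$. With $\delta=1/2$, the width is about $15$--$45$~eV.

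For a scalar state, the measured product $\Gamma_{\gamma\gamma}\,\mathcal B(J/\psi\,\omega)$ is $61\pm17\pm8$~eV \cite{Belle} and $52\pm10\pm3$~eV \cite{BaBar}. Our estimate is of this order, although on the low side. With the inputs above, the data require $|1-\delta|^2|\Psi(0)|^2\gtrsim0.03$~GeV$^3$.

A width of $36$~keV would instead require $|1-\delta|^2|\Psi(0)|^2\simeq20$~GeV$^3$. For $\delta=0$ and an exponential wave function this means a Bohr radius of $0.05$~fm, far too small for a molecule. The two widths quoted in Ref.~\cite{Chen}, $36$~keV and $66$~MeV, also multiply to $2.4\times10^6$~keV$^2$, while the experimental product quoted there is of order $10^3$~keV$^2$. The agreement stated there would hold if the first width were in eV.

The absolute widths are order-of-magnitude estimates. They scale as $\lambda^{-4}$, and the sum-rule value $\lambda=0.46$~GeV \cite{BIK} would lower them by a factor of about four. A charmonium admixture would change $\delta$. The ratio (\ref{ratio}) is free of both uncertainties. Keeping the full constituent-mass dependence, Eq.~(\ref{exact}), replaces $e_Q$ in its $V\bar V$ entry by $e_Q-m_2/[6(m_1+m_2)]$ and changes $15$ to $13.7$. Radiative corrections may be larger: evaluating $\alpha_s$ at the different gluon virtualities of the two channels would raise the ratio by a factor of about two.

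\section{Conclusion}\label{sec:concl}

We have obtained the light-quark contributions to the two-photon decay of a heavy vector-vector molecule in closed, gauge-invariant form for every spin and parity. They determine the leading-order isovector widths in terms of the meson distribution amplitude and the molecular wave function at the origin. For $S$ waves they enter at the same power of the heavy mass as direct heavy-quark annihilation, and they lead to helicity-2 dominance for the tensor state and to the ratios (\ref{ratio}). A precise prediction for $X(3915)$ still requires $\Psi(0)$, the local matrix element (\ref{delta}) and the one-loop corrections.

\appendix

\section{Spinors and Dirac identities}\label{app:dirac}

We use the Dirac representation and the metric $(+,-,-,-)$. A quark of velocity $v$ and an antiquark of velocity $v'$ have
\begin{equation}
U=\sqrt{\frac{v_0+1}2}\begin{pmatrix}\xi\\G\xi\end{pmatrix},\qquad
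W=\sqrt{\frac{v_0+1}2}\begin{pmatrix}-G\eta\\\eta\end{pmatrix},\qquad
G=\frac{v_0\,\bm\sigma\cdot\bm\beta}{v_0+1}.
\end{equation}
In terms of the $2\times2$ blocks of $\Gamma$,
\begin{equation}
\langle\Gamma\rangle_Q=-\frac{v_0+1}2\,(G\Gamma_{11}+G\Gamma_{12}G+\Gamma_{21}+\Gamma_{22}G).
\end{equation}
With $G^2=(v_0-1)/(v_0+1)$ this gives Eq.~(\ref{bil}). On the light line the antiquark has velocity $v$, so $\bm\beta\to-\bm\beta$.

Let $a$ and $b$ be transverse. From $\gamma^i\gamma^k=-\delta^{ik}-i\varepsilon^{ikl}\Sigma_l$, $\ns\Sigma_3=-\ns\gamma_5$ and $\nbs\Sigma_3=\nbs\gamma_5$ we obtain
\begin{equation}\label{id1}
\slashed b\ns\slashed a=\ns\big(\bm a\cdot\bm b+i(\bm a\times\bm b)_3\gamma_5\big),\qquad
\slashed a\nbs\slashed b=\nbs\big(\bm a\cdot\bm b+i(\bm a\times\bm b)_3\gamma_5\big).
\end{equation}
Since $i(\bm c_\pm\times\bm b)_3=\pm\bm c_\pm\cdot\bm b$, it follows that
\begin{equation}\label{id2}
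\es_1\ns\slashed b=(\bm\epsilon_1\cdot\bm b)\,\ns(1+h_1\gamma_5),\qquad
\slashed b\ns\es_1=(\bm\epsilon_1\cdot\bm b)\,\ns(1-h_1\gamma_5).
\end{equation}
Only the transverse part of $d$ contributes to $\ns\dsl\nbs$. Using $\ns\nbs=2(1+\Sigma_3\gamma_5)$ and $\Sigma_3\slashed c_\pm=\pm\slashed c_\pm$, we find
\begin{equation}\label{id3}
\es_1\ns\dsl\nbs\es_2=2(1-h_1h_2)(\bm\epsilon_1\cdot\bm d)(1-h_1\gamma_5)\es_2 .
\end{equation}
Equations (\ref{id2}) and (\ref{id3}) also hold after the exchange $1\leftrightarrow2$, $n\leftrightarrow\bar n$.

\section{Finite quark masses and comparison with known results}\label{app:check}

We evaluate all twenty diagrams for quarks at rest, with masses $m_1,m_2$, charges $e_1,e_2$ and photon energy $M=m_1+m_2$. This is the threshold limit of the constituent-quark model of Refs.~\cite{Baek,Berezhnoy}. On line $i$ the Dirac equation gives
\begin{equation}
S(m_iv-k_1)\es_1U=\frac{\ns\es_1U}{2m_i},\qquad
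\bar W\es_1S(k_1-m_iv)=-\frac{\bar W\es_1\ns}{2m_i},
\end{equation}
and likewise for photon 2.

If each line emits one photon, the gluon virtuality is $-4m_1m_2$. By Eq.~(\ref{id2}), line $i$ emitting photon $a$ is the spatial vector $h_a\bm\epsilon_a/m_i$. The two assignments of the photons add up to $N_0e_1e_2\,\bm\epsilon_1\cdot\bm\epsilon_2$, where $N_0=e^2g_s^2/(2m_1^2m_2^2)$.

If line 1 emits both photons, the virtuality is $4m_2^2$ and line 2 is $d=(0,\bm\sigma)$. A gluon vertex next to an external spinor, together with the adjacent propagator, gives $-\dsl/(2M)$. Line 1 is therefore
\begin{equation}
\frac{\big\langle(\es_2\nbs\es_1+\es_1\ns\es_2)\dsl-\dsl(\es_2\ns\es_1+\es_1\nbs\es_2)\big\rangle}{4m_1M}
-\frac{\big\langle\es_1\ns\dsl\nbs\es_2+\es_2\nbs\dsl\ns\es_1\big\rangle}{4m_1^2}.
\end{equation}
By Eqs.~(\ref{id1}) and (\ref{id3}), this equals $\bm\sigma\cdot\bm d/(m_1M)$ for $(++)$ and $2\sigma_-d_-/m_1^2$ for $(+-)$. After adding the diagrams with the lines exchanged, the total amplitude is $N_0\cO$ with
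\begin{equation}\label{exact}
\cO_{++}=e_1e_2\,1\otimes1+\frac{m_1e_1^2+m_2e_2^2}{2M}\,\sigma^i\otimes\sigma^i,\qquad
\cO_{+-}=(e_1^2+e_2^2)\,\sigma_-\otimes\sigma_- .
\end{equation}
For $m_2=\lambda\ll m_1=m$ this reproduces Eq.~(\ref{Swave}), and both helicities give $\delta=1/2$. Since $\cO_{++}$ is a scalar in spin space, the tensor helicity-0 amplitude vanishes here for every mass ratio.

For four quarks of one flavor, Eqs.~(1), (11) and (13) of Ref.~\cite{Sang} give
\begin{equation}\label{sang}
\Gamma=\Big(\frac43,\ 72,\ \frac{512}{15}\Big)\frac{\pi^3\alpha^2\alpha_s^2e_Q^4|\psi(0)|^2}{m^8}
\end{equation}
for the color-sextet $0^{++}$, color-triplet $0^{++}$ and $2^{++}$ diquark-antidiquark states, where $\psi$ is the four-body wave function. In that basis one line is transposed, which reverses $\bm b$ in the spin projections. Equation~(\ref{exact}) then gives the spin factors $(-\frac12,\frac{3\sqrt3}2,-4)\,e_Q^2$, and the color factors are $(2/\sqrt6,-2/\sqrt3,-2/\sqrt3)$. The factor 2 from the two pairings of identical quarks cancels the factor $1/2$ in the normalization of the state. With $N_0=8\pi^2\alpha\alpha_s/m^4$, the first formula in Eq.~(\ref{width}) reproduces all three numbers in Eq.~(\ref{sang}).

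The velocity dependence can be tested with pseudoscalar mesons. For real $\bm\beta$, Eq.~(\ref{O}) gives
\begin{equation}\label{PP}
[\cO_{+-}]=v_0^2\beta_-^2\big\{2e_Qe_q(1+ur)-e_q^2(1+u^2)\big\}.
\end{equation}
The massless hard amplitude of Brodsky and Lepage \cite{BL}, with quark momentum fractions $x_1,x_2$, is $1/[x_1(1-x_1)x_2(1-x_2)]$ times an angle-independent constant times
\begin{equation}
\frac{(e_Q-e_q)^2(1-a)}{1-u^2}+\frac{e_Qe_q\,a\,[x_1(1-x_1)+x_2(1-x_2)]}{a^2-b^2u^2}+\frac{(e_Q^2-e_q^2)(x_1-x_2)}2,
\end{equation}
where $a,b=(1-x_1)(1-x_2)\pm x_1x_2$. For small $1-x_1=\omega/M$ and $x_2=\omega'/M$, the terms containing $e_q$ become
\begin{equation}
-\frac1{2(1-u^2)}\Big\{2e_Qe_q\Big(1+\frac{u^2(1-\zeta^2)}{1-u^2\zeta^2}\Big)-e_q^2(1+u^2)\Big\}.
\end{equation}
Up to a phase, this is the charge and angular dependence of Eqs.~(\ref{master}) and (\ref{PP}) at $|\bm\beta|\to1$, including the kernel of $r(u)$.

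\begin{thebibliography}{99}
\bibitem{Belle} S. Uehara \emph{et al.} (Belle Collaboration), Phys. Rev. Lett. \textbf{104}, 092001 (2010).
\bibitem{BaBar} J. P. Lees \emph{et al.} (BABAR Collaboration), Phys. Rev. D \textbf{86}, 072002 (2012).
\bibitem{Chen} X. Chen, X. L\"u, R. Shi, X. Guo, and Q. Wang, arXiv:1810.07347. Numbers are quoted from the preprint of October 2018.
\bibitem{Branz} T. Branz, T. Gutsche, and V. E. Lyubovitskij, Phys. Rev. D \textbf{80}, 054019 (2009); arXiv:1007.4311.
\bibitem{BMO} T. Branz, R. Molina, and E. Oset, arXiv:1010.0587.
\bibitem{BHN} V. Baru, C. Hanhart, and A. V. Nefediev, JHEP \textbf{06}, 010 (2017), arXiv:1703.01230.
\bibitem{GHN} F.-K. Guo, C. Hanhart, and A. Nefediev, arXiv:2603.02671.
\bibitem{Sang} W.-L. Sang, T. Wang, Y.-D. Zhang, and F. Feng, arXiv:2307.16150 (version dated October 2024).
\bibitem{CSS} L. Chen, W. Sch\"afer, and A. Szczurek, arXiv:2605.22500.
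\bibitem{BL} S. J. Brodsky and G. P. Lepage, Phys. Rev. D \textbf{24}, 1808 (1981).
\bibitem{ChoiSong} S. Y. Choi and H. S. Song, arXiv:hep-ph/9209264.
\bibitem{Baek} M. S. Baek, S. Y. Choi, and H. S. Song, Phys. Rev. D \textbf{50}, 4363 (1994).
\bibitem{Berezhnoy} A. V. Berezhnoy and A. K. Likhoded, arXiv:hep-ph/0302096.
\bibitem{KPY} G. P. Korchemsky, D. Pirjol, and T.-M. Yan, Phys. Rev. D \textbf{61}, 114510 (2000).
\bibitem{GN} A. G. Grozin and M. Neubert, Phys. Rev. D \textbf{55}, 272 (1997).
\bibitem{BPS} C. W. Bauer, D. Pirjol, and I. W. Stewart, Phys. Rev. D \textbf{65}, 054022 (2002).
\bibitem{BBL} G. T. Bodwin, E. Braaten, and G. P. Lepage, Phys. Rev. D \textbf{51}, 1125 (1995).
\bibitem{Zhou} Z.-Y. Zhou, Z. Xiao, and H.-Q. Zhou, Phys. Rev. Lett. \textbf{115}, 022001 (2015).
\bibitem{Voloshin} M. B. Voloshin, Phys. Rev. D \textbf{84}, 031502 (2011).
\bibitem{Zhang} Z.-H. Zhang \emph{et al.}, arXiv:2404.11215.
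\bibitem{Lubicz} V. Lubicz, A. Melis, and S. Simula, Phys. Rev. D \textbf{96}, 034524 (2017).
\bibitem{BIK} V. M. Braun, D. Yu. Ivanov, and G. P. Korchemsky, Phys. Rev. D \textbf{69}, 034014 (2004).
\end{thebibliography}

\end{document}
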